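\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\pf}{\noindent{\bf Proof.} }

\title{Two-Point Blow-up for the Ignition Equation in Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\ge20$ there is a smooth uniformly convex domain in $\R^n$ on which the solution of $u_t=\Delta u+\lm\e^u$ with zero initial and boundary values blows up at more than one point. The construction rests on the failure, in every dimension $m\ge19$, of the Brunn--Minkowski inequality for the extremal parameter of the Gelfand problem.
\end{abstract}

\section{Introduction}

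Let $\Omega\subset\R^n$ be a smooth bounded domain. The Frank-Kamenetskii model of thermal ignition \cite{BE}, for a body that is initially at the temperature of its surroundings, reads
\begin{equation}\label{P}
u_t=\Delta u+\lm\e^u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad u(\cdot,0)=0.
\end{equation}
Its steady states solve the Gelfand problem
\begin{equation}\label{G}
-\Delta u=\lm\e^u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.
\end{equation}
There is an extremal parameter $\lm^*(\Omega)$ such that \eqref{G} is solvable for $\lm<\lm^*$, while for $\lm>\lm^*$ the solution of \eqref{P} blows up in finite time \cite{BCMR}. We ask whether, in a convex body, blow-up must take place at a single point.

There is much evidence that it should. Friedman and McLeod \cite{FM} proved single-point blow-up in a ball, and showed that in a convex domain the blow-up set stays away from the boundary. In one dimension the number of blow-up points is bounded by the number of initial maxima \cite{CM}. Solutions with several prescribed blow-up points \cite{Me} require specially designed initial data, a freedom that \eqref{P} does not offer. For large $\lm$, formal asymptotics select the points farthest from the boundary \cite{Li}. Moreover, the linear heat flow of a constant has a single hot spot in a convex domain \cite{BL}, and solutions with zero data are power concave for a class of source terms \cite{IS}.

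A related question concerns the dependence of $\lm^*$ on the domain. The first Dirichlet eigenvalue and the torsional rigidity satisfy Brunn--Minkowski inequalities \cite{BL,Bo,Co}. Since $\lm^*$ scales like the eigenvalue, the corresponding inequality for convex domains would be
\begin{equation}\label{BM}
\lm^*\Big(\frac{D_++D_-}2\Big)^{-1/2}\ge\frac12\lm^*(D_+)^{-1/2}+\frac12\lm^*(D_-)^{-1/2}.
\end{equation}

Both questions are companions of a problem of Brezis \cite[Open Problem 6.2]{Br}, \cite{BV}, who asked whether an unbounded extremal solution of $-\Delta u=\lm F(u)$ in a convex domain has just one singular point. In convex planar domains stable solutions have one critical point \cite{CC}, although Zhang \cite{Zh} has shown that their superlevel sets need not be convex. The closest earlier work is that of Wang, Wei, Wu and Yang \cite{WWWY}, who answer Brezis's question negatively for $n\ge10$. They design the nonlinearity together with the domain, and their method leaves $F(u)=\e^u$ untreated. We know of no earlier answer to either of our two questions.

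The purpose of this paper is to answer both negatively in high dimensions, for the exponential itself. We use a mechanism from \cite[Lemma 2.1]{WWWY}. Near a turning point of a quadratic equation whose solution has a prescribed maximum, a small perturbation of the potential can defeat convexity. As our nonlinearity is fixed, the constraint on the maximum must come from the geometry. We obtain it from a twelve-dimensional ellipsoid whose extremal solution is both singular and degenerate. Section 2 states the theorem, Section 3 proves it, and Section 4 contains some remarks.

\section{Main theorem}

Let $T$ be the maximal existence time of the solution $u$ of \eqref{P}. A point is a blow-up point if $u$ is unbounded in each of its neighborhoods as $t\uparrow T<\infty$. We write points of $\R^n$ as $(x,y)\in\R^{n-1}\times\R$.

\begin{theorem}\label{th}
The following statements hold.

{\rm(i)} (Failure of the Brunn--Minkowski inequality) For every $m\ge19$ there are smooth, bounded, uniformly convex domains $D_\pm\subset\R^m$, symmetric about each coordinate hyperplane, such that
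\[
\lm^*(D_+)=\lm^*(D_-)<\lm^*\Big(\frac{D_++D_-}2\Big).
\]

{\rm(ii)} (Two-point blow-up) For every $n\ge20$ and $\lm>0$ there are a smooth, bounded, uniformly convex domain $\Omega\subset\R^n$ and $d>0$ such that $T<\infty$, the solution of \eqref{P} stays bounded on $\{|y|\le d\}$, and it has a blow-up point in each of the sets $\{y>d\}$ and $\{y<-d\}$.

{\rm(iii)} (Blow-up rate) The solution in {\rm(ii)} satisfies $\e^u\le C/(T-t)$.
\end{theorem}

In particular the blow-up set in (ii) is disconnected. Since $u$ increases with $t$, the body has at least two hot spots at all times close to $T$.

\section{Proof of theorem}

The proof has several steps. After recalling some known facts, we find the critical ellipsoid. Next we study a quadratic differential inequality with an upper constraint and show that its solvability is not a convex condition. We then prove that this inequality governs \eqref{G} on thin domains built over the ellipsoid, which gives (i). In the last two subsections we join $D_-$ to $D_+$ by a long convex tube and tune its ends so that both blow up at once.

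\subsection{The stationary problem}

For a bounded Lipschitz domain $D$, let $\lm^*(D)$ be the supremum of those $\lm$ for which \eqref{G} has a bounded nonnegative supersolution. It decreases as $D$ grows, and $\lm^*(tD)=t^{-2}\lm^*(D)$. Hence it is continuous on convex domains in the Hausdorff metric. Unbounded supersolutions $u\ge0$ in $H^1$ may be allowed, because $-\ln(\delta+(1-\delta)\e^{-u})$ is then a bounded supersolution with parameter $(1-\delta)\lm$.

We use the following results; see also \cite{Du}.

(A) For $\lm<\lm^*$ there is a minimal solution $u_\lm$. It is stable, that is, $\int|\nabla\psi|^2\ge\int\lm\e^{u_\lm}\psi^2$ for $\psi\in H^1_0$. If $D$ is smooth, the extremal solution $u^*=\lim_{\lm\uparrow\lm^*}u_\lm$ is the only weak solution at $\lm^*$ \cite{Ma}. It is bounded in dimensions at most $9$, and whenever it is bounded, $-\Delta-\lm^*\e^{u^*}$ has first eigenvalue zero \cite{CR}. It is unbounded on the ball of $\R^{12}$ \cite{JL}.

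(B) Smooth stable solutions of $-\Delta v=\e^v$ in $B_4\subset\R^{12}$ satisfy $\int_{B_3}\e^{4v}\le C$ \cite{F1}. There are also constants $\ep_0,C_0>0$ such that, for a smooth stable solution in $B_\theta(z)\subset\R^{12}$,
\begin{equation}\label{eps}
\int_{B_\theta(z)}\e^v\le\ep_0\theta^{10}\quad\Longrightarrow\quad\theta^2\e^{v(z)}\le C_0
\end{equation}
\cite{Wa}.

(C) The equation $-\Delta H=|H|H$ has no nonzero stable $C^2$ solution on $\R^7$ \cite{F2}.

We shall also need that, for balls $B_R$ of any fixed dimension,
\begin{equation}\label{prod}
\lm^*(D\times B_R)\to\lm^*(D)\quad\text{as }R\to\infty.
\end{equation}
A solution on $D$ is a supersolution on the product. Conversely, average a solution on the product against the first eigenfunction of $B_R$. By Jensen's inequality the average satisfies $-\Delta\bar u\ge\lm\e^{\bar u}-CR^{-2}\bar u\ge(\lm-CR^{-2})\e^{\bar u}$. This proves \eqref{prod}.

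\subsection{A critical ellipsoid}

For $z=(z',z'')\in\R^7\times\R^5$ put $p=|z'|$, $q=|z''|$, $r=|z|$, and let $E_a=\{p^2+q^2/a^2<1\}$, $a\ge1$. Minimal solutions on $E_a$ depend only on $p,q$. By moving planes they are nonincreasing in each.

\begin{lemma}\label{l1}
Let $v=u_\lm+\ln\lm$ on $E_a$, where $\lm<\lm^*(E_a)$.

{\rm(a)} $r^2\e^v\le C$ for $r\le1/4$, with an absolute constant $C$.

{\rm(b)} Given $a_1$, there is $\rho_0>0$ such that $r^2\e^v\le20.5$ for $r\le\rho_0$ and $a\le a_1$.

{\rm(c)} If $u^*$ is unbounded, then $r^2\lm^*\e^{u^*}\to20$ as $r\to0$.
\end{lemma}

\pf (a) Rescale so that $|z|=1$ and $v$ is defined in $B_4$. By monotonicity, $v\ge v(z)$ on a disc of radius $1/\sqrt2$ and dimension $5$ or $7$. If $\e^{v(z)}>C_0\theta^{-2}$, then \eqref{eps} and H\"older's inequality give $\int_{B_\theta}\e^{4v}\ge c\theta^4$ for every ball centered on this disc. At least $c\theta^{-5}$ such balls are disjoint. For a small fixed $\theta$ this contradicts (B).

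(b) By (a) and Green's representation, $|\nabla v|\le C/r$ near the origin. If (b) fails, rescaling gives a stable solution $v$ on $\R^{12}\setminus\{0\}$ with the same symmetry, monotonicity and bounds, and with $r^2\e^v\ge20.5$ somewhere. Put $t=\ln r$, $p=r\cos\alpha$, $q=r\sin\alpha$ and $\vartheta=v+2t$. On $\R\times S^{11}$,
\[
\vartheta_{tt}+10\vartheta_t+\Delta_S\vartheta+\e^\vartheta=20,
\]
and
\[
E(t)=\int_{S^{11}}\Big(\tfrac12\vartheta_t^2-\tfrac12|\nabla_S\vartheta|^2+\e^\vartheta-20\vartheta\Big)\quad\text{satisfies}\quad E'=-10\int_{S^{11}}\vartheta_t^2.
\]
As $\e^\vartheta$ and $\nabla\vartheta$ are bounded, $E$ is bounded below, and $E\to+\infty$ exactly when $\vartheta\to-\infty$. Hence $\vartheta$ is bounded for $t\ge0$, and its limits as $t\to\infty$ are independent of $t$.

We claim that any such limit $\bar\vartheta(\alpha)$ equals $\ln20$. Let $\bar v=\bar\vartheta-2\ln r$ and $\mathcal A=-\Delta_S-\e^{\bar\vartheta}$. The functions $g_1=-r\bar v_p$ and $g_2=-r\bar v_q$ of $\alpha$ are nonnegative and nonzero, and differentiation of the equation gives
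\[
\Big(\mathcal A+\frac6{\cos^2\alpha}\Big)g_1=-9g_1,\qquad\Big(\mathcal A+\frac4{\sin^2\alpha}\Big)g_2=-9g_2.
\]
So both operators are bounded below by $-9$, and so is their average. The function $J=\bar\vartheta_\alpha$ satisfies $(\mathcal A+6\cos^{-2}\alpha+4\sin^{-2}\alpha)J=0$. Therefore
\[
0\ge\int\Big(\frac3{\cos^2\alpha}+\frac2{\sin^2\alpha}-9\Big)J^2\ge\big((\sqrt3+\sqrt2)^2-9\big)\int J^2.
\]
The last constant is positive, so $J=0$, which proves the claim.

Now let $J=\vartheta_\alpha=pv_q-qv_p$. It is bounded and solves
\[
(-\Delta-\e^v+6p^{-2}+4q^{-2})J=0.
\]
The operator $-\Delta_S+6\cos^{-2}\alpha+4\sin^{-2}\alpha$ has first eigenvalue $24$, with eigenfunction $\sin\alpha\cos\alpha$. Since $\e^\vartheta\to20$, the bounded function $\Phi(t)=\int_{S^{11}}J^2$ satisfies $\Phi''+10\Phi'\ge6\Phi$ for large $t$. Thus $\Phi=o(\e^{-10t})$. Stability, tested with $J\eta$, gives
\[
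\int(6p^{-2}+4q^{-2})J^2\eta^2\le\int J^2|\nabla\eta|^2.
\]
For cutoffs $\eta$ at the origin and at infinity the right side tends to zero. Hence $v$ is radial.

If $E$ is bounded as $t\to-\infty$, then $\vartheta\to\ln20$ at both ends, so $E$ is constant and $\vartheta\equiv\ln20$. Otherwise $\vartheta\to-\infty$ as $t\to-\infty$. Then $Y=\ln20-\vartheta$ satisfies $Y''+10Y'+25Y\ge0$ while it is positive. So $\e^{5t}Y$ is convex there and tends to zero at $-\infty$, and $Y$ can never vanish. In both cases $r^2\e^v\le20$, a contradiction.

(c) Apply the energy argument to $u^*+\ln\lm^*$ as $t\to-\infty$. Either $r^2\lm^*\e^{u^*}\to20$, or $r^2\e^{u^*}\to0$. In the second case \eqref{eps} bounds $u_\lm(0)=\max u_\lm$ uniformly in $\lm$. $\square$

\begin{lemma}\label{l2}
There are an ellipsoid $\omega\subset\R^{12}$, symmetric about each coordinate hyperplane, and a positive solution $U\in H^1_0(\omega)$ of $-\Delta U=\e^U$, smooth in $\overline\omega\setminus\{0\}$, such that $r^2\e^U\to20$ and $r|\nabla U|\le C$ as $r\to0$, and
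\[
L=-\Delta-\e^U
\]
has first Dirichlet eigenvalue zero in $\omega$.
\end{lemma}

\pf We first show that $u^*$ is bounded for large $a$; thin domains with bounded extremal solution go back to \cite{DD}. Let $v(z')$ be the bounded extremal solution on the unit ball of $\R^7$, with parameter $\lm_\infty$. By \eqref{prod}, $\lm^*(E_a)\to\lm_\infty$. Put $u=u_\lm$ and $w=(u-v)_+$, and let $\zeta(z'')$ be a cutoff at scale $R$. Testing the difference of the equations with $w\zeta^6$, and stability with $w\zeta^3$, gives
\[
\int(\lm\e^uw-\lm\e^u+\lm_\infty\e^v)w\zeta^6\le9\int w^2\zeta^4|\nabla\zeta|^2.
\]
Where $w>0$ the bracket is at least $\lm w^2/2-C|\lm-\lm_\infty|$. For $\lm$ near $\lm_\infty$, Young's inequality yields
\[
\int w^3\zeta^6\le CR^{-1}+C|\lm-\lm_\infty|^{3/2}R^5.
\]
So $w\to0$ in $L^3(B_1)$ as $a\to\infty$ and $\lm\to\lm_\infty$. By Lemma \ref{l1}(a), the hypothesis of \eqref{eps} then holds at the origin for a small fixed $\theta$. Hence $u^*$ is bounded for large $a$.

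By Lemma \ref{l1}(a) and the uniqueness in (A), $u^*$ depends continuously on $a$, locally uniformly off the origin. The same use of \eqref{eps} shows that the set of $a$ with bounded $u^*$ is open. It does not contain $1$, so its infimum $a_0$ lies outside it.

Take $a_j\to a_0$ in this set, and positive eigenfunctions $\varphi_j$ with eigenvalue zero, normalized at a fixed point other than the origin. Since
\begin{equation}\label{pow}
-\Delta r^{-b}=b(10-b)r^{-b-2},
\end{equation}
Lemma \ref{l1}(b), the maximum principle and Harnack's inequality give $\varphi_j\le Cr^{-2.9}$. A subsequence converges to a positive $H^1_0$ solution of the linearized equation on $E_{a_0}$. Dilate $E_{a_0}$ so that $\lm^*=1$ and let $U$ be its extremal solution. $\square$

\medskip
Fix $\rho_0\le1$ with $16\le r^2\e^U\le20.5$ for $r\le\rho_0$. Hardy's constant in $\R^{12}$ is $25$. Hence $L$ has compact resolvent, and obeys the maximum principle in $H^1(B_{\rho_0})$. Let $\varphi>0$ be its first eigenfunction, with $\int\varphi^2=1$.

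By analyticity up to the boundary \cite{Mo}, $U$ extends as a solution to a neighborhood of $\overline\omega$. For small $\sigma>0$ the domain
\[
\omega_\sigma=\{U>-\sigma\}
\]
is smooth, convex, symmetric and strictly larger than $\omega$. The first eigenvalue of $L$ there is $-\ep$, where $\ep=\ep(\sigma)>0$ tends to zero with $\sigma$. The second eigenvalue stays bounded away from zero. The normalized eigenfunctions $\varphi_\sigma$ converge to $\varphi$, and $\varphi_\sigma\le Cr^{-2.9}$ by \eqref{pow}. Set
\[
\beta=\frac12\int_\omega\e^U\varphi^3,\qquad\kappa=2\int_\omega\e^U\varphi.
\]
These are finite, and they are the limits of the same integrals $\beta_\sigma,\kappa_\sigma$ formed with $\varphi_\sigma$.

For $|f|\le r^{-5}$ let $Gf\in H^1_0(\omega_\sigma)$ be the solution, orthogonal to $\varphi_\sigma$, of
\[
(L+\ep)Gf=f-\langle f,\varphi_\sigma\rangle\varphi_\sigma.
\]
The spectral gap and the barrier $r^{-3}$ give $|Gf|\le Cr^{-3}$, uniformly in $\sigma$.

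\subsection{A quadratic inequality with a constraint}

Given a function $V$ on an open subset of $\R^7$, call $H\in L^2_{\rm loc}$ \emph{admissible for $V$} if, in the sense of distributions,
\begin{equation}\label{Q}
-\Delta H\ge H^2+V,\qquad H\le\tfrac12.
\end{equation}
Testing the first inequality with $\zeta^4$ gives
\begin{equation}\label{L2}
\int H^2\zeta^4+2\int V\zeta^4\le\int\zeta^{-4}|\Delta\zeta^4|^2.
\end{equation}
The next lemma is our version of the mechanism in \cite[Lemma 2.1]{WWWY}.

\begin{lemma}\label{l3}
There are smooth radial concave functions $V_0,V_+,V_-$ on $\R^7$ and $R,\tau>0$ with these properties.

{\rm(a)} $\frac12V_+(X_1)+\frac12V_-(X_2)\le V_0\big(\frac{X_1+X_2}2\big)-2\tau$ for all $X_1,X_2$.

{\rm(b)} Some smooth $H$ satisfies both inequalities in \eqref{Q} strictly on $\overline B_{R+1}$, with $V=V_0-\tau$.

{\rm(c)} No function is admissible in $B_R$ for $V_+$, and none for $V_-$.
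\end{lemma}

\pf \emph{A turning point.} For $\mu\ge0$ the function $k_0=-(|X|^2+9)^{1/2}$ is a strict subsolution of
\begin{equation}\label{red}
-\Delta H=H^2+\mu-|X|^2.
\end{equation}
Consider the set of $\mu\ge0$ for which \eqref{red} has a classical supersolution above $k_0$ on $\R^7$. It contains $0$, and it is bounded by \eqref{L2}. Let $\mu_0$ be its supremum.

For $\mu$ in this set and $R\ge1$, take the minimal solution above $k_0$ in $B_R$ with boundary values $k_0$. It is radial and stable. It is radially nonincreasing, by the maximum principle for its partial derivatives in half-balls. Its value at the origin is bounded uniformly in $R$ and $\mu$, since otherwise rescaling would contradict (C). In the limit we get a stable, radially nonincreasing solution $H_0\ge k_0$ on $\R^7$ with $\mu=\mu_0$.

The equation forces $H_0\to-\infty$ at infinity, so $L_0=-\Delta-2H_0$ has discrete spectrum. Suppose its first eigenvalue were positive. Take $f\in C_c^\infty$ with $f\ge(1+2H_0)_+$. Then $\psi=1+L_0^{-1}f$ is positive and bounded, and $L_0\psi\ge1$. For small $t>0$, $H_0+t\psi$ would be a supersolution for $\mu_0+t/2$, which is impossible.

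Hence $L_0\varphi_0=0$ for some exponentially decaying $\varphi_0>0$. In particular $H_0(0)>0$. After a rescaling $H\mapsto s^2H(sX)$ we have
\[
-\Delta H_0=H_0^2+V_0,\qquad V_0=\mu_1-A|X|^2,\quad A>0,\qquad\max H_0=H_0(0)=\tfrac12.
\]

\emph{Two perturbations.} For small $\rho>0$ put
\[
b_+=A(\rho/2-|X|)_+^2,\qquad b_-=-A(\rho^2-|X|^2)_+.
\]
Both functions $V_0+b_\pm$ are concave. Moreover
\begin{equation}\label{bb}
b_+(X_1)+b_-(X_2)\le\tfrac12A|X_1-X_2|^2.
\end{equation}
Indeed, the left side is nonpositive unless $|X_1|<\rho/2$ and $|X_2|>\sqrt3\rho/2$, and in that case $|X_1-X_2|\ge\sqrt2(\rho/2-|X_1|)$.

Let $H$ be admissible on $\R^7$ for $V_0+b_\pm+\nu$, where $\nu$ is a constant. Then $k=H-H_0$ satisfies
\begin{equation}\label{k}
L_0k\ge k^2+b_\pm+\nu.
\end{equation}
By \eqref{L2}, $\int_{B_r}k^2$ grows at most polynomially. We may therefore test with $\varphi_0$ and obtain
\begin{equation}\label{k2}
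\int\varphi_0k^2+\int\varphi_0b_\pm+\nu\int\varphi_0\le0.
\end{equation}
For $b_-$ this gives $\nu<C_1\rho^9$.

For $b_+$, suppose that $\nu=-c_1\rho^8$. Then \eqref{k2} gives $\|k\|_{L^2(B_1)}\le C\sqrt{c_1}\rho^4$. Let $\Gamma_s$ be the Green function of $L_0$ in a small fixed ball, averaged over poles in $B_s$. Test \eqref{k} with $\zeta\Gamma_s$, where $\zeta$ is a fixed cutoff equal to one near the origin. This yields
\[
\frac1{|B_s|}\int_{B_s}k+C\|k\|_{L^2(B_1)}\ge\int\zeta\Gamma_s(b_++\nu).
\]
The constraint gives $k\le\frac12-H_0=O(s^2)$ in $B_s$. The Green function is at least $c|X|^{-5}$ near its pole. Letting $s\to0$, we find
\[
C\sqrt{c_1}\rho^4\ge c\rho^4-Cc_1\rho^8.
\]
This is false for a small $c_1>0$ independent of $\rho$.

Thus no function is admissible on $\R^7$ for $V_0+b_+-c_1\rho^8$, or for $V_0+b_-+C_1\rho^9$. Fix $\rho$ so small that $8\tau:=c_1\rho^8-C_1\rho^9>0$. Mollify these two functions and add constants, to get smooth concave $V_\pm$ that exceed them by amounts between $0$ and $\tau$. Then (a) follows from \eqref{bb}.

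Part (c) holds for large $R$. Otherwise \eqref{L2} would give a weak $L^2_{\rm loc}$ limit of admissible functions, and this limit would be admissible on $\R^7$. For (b), subtract a small positive constant from $H_0$. $\square$

\subsection{Thin domains}

For $V$ smooth on $\overline B_R\subset\R^7$ put
\[
P=\frac{V+1/4}{\beta\kappa},\qquad g=1+\ep^2P,\qquad X=\sqrt\ep\,x,
\]
\[
D_\sigma(V,R)=\{(z,x)\in\R^{12}\times\R^7:\ |X|<R,\ z\in g(X)\,\omega_\sigma\}.
\]
This domain is convex when $V$ is concave. Under the substitution $H=\beta h+\frac12$, \eqref{Q} becomes
\begin{equation}\label{h}
-\Delta h\ge h+\beta h^2+\kappa P,\qquad h\le0.
\end{equation}

\begin{proposition}\label{pr}
{\rm(a)} If a smooth $h$ satisfies both inequalities in \eqref{h} strictly on $\overline B_R$, then $\lm^*(D_\sigma(V,R))\ge\e^{-\sigma}$ for all small $\sigma$.

{\rm(b)} If $\lm^*(D_\sigma(V,R))>\e^{-\sigma}$ along a sequence $\sigma\to0$, then \eqref{h} has a solution in $L^2_{\rm loc}(B_R)$.
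\end{proposition}

\noindent{\bf Proof of (a).} It suffices to construct $u\ge-\sigma$ with $-\Delta u\ge\e^u$. The function $U+w$ is a supersolution where
\begin{equation}\label{sup}
(L-\Delta_x)w\ge\e^U(\e^w-1-w).
\end{equation}
By \eqref{pow}, for a large constant $M_0$ the function $\chi_0=r^{-6}+GM_0$ satisfies
\[
(L+\ep)\chi_0\ge r^{-8}-C_2\varphi_\sigma.
\]
Fix $\delta>0$ with $-\Delta h-h-\beta h^2-\kappa P\ge2C_2\delta$. Since $\e^U\varphi_\sigma^2\le Cr^{-7.8}$, for a large constant $M_1$ the function $f_1=\min\{\e^U\varphi_\sigma^2/2,M_1\}$ satisfies
\[
h^2f_1\ge\tfrac12h^2\e^U\varphi_\sigma^2-\tfrac14\delta r^{-8}.
\]
We also take $M_1$ so large that the truncation is inactive near $\partial\omega_\sigma$. Define
\[
w=\ep h\varphi_\sigma+\ep^2\Big(h^2Gf_1+P\,\big(G(2\e^U)-z\cdot\nabla U\big)+\delta\chi_0\Big),
\]
with $h$ and $P$ evaluated at $X$. The functions of $z$ are extended across $\partial\omega_\sigma$ with uniform $C^3$ bounds. They are needed only to a distance $O(\ep^2)$, so their equations hold there up to errors $O(\ep^2)$.

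Using $L(z\cdot\nabla U)=2\e^U$ and $\langle f_1,\varphi_\sigma\rangle\le\beta_\sigma$, we get for small $\sigma$
\begin{align}
(L-\Delta_x)w&\ge\ep^2\Big[(-\Delta h-h-\beta_\sigma h^2-\kappa_\sigma P-C_2\delta)\varphi_\sigma+h^2f_1+\delta r^{-8}\Big]-C\ep^3r^{-6}\notag\\
&\ge\tfrac12\ep^2\big(h^2\e^U\varphi_\sigma^2+\delta r^{-8}\big).\label{low}
\end{align}
For $r\ge\rho_0$, \eqref{sup} follows from \eqref{low} by Taylor's formula. For $r<\rho_0$, at points where $w<0$ we have $|w|\le\ep|h|\varphi_\sigma+C\ep^2r^{-3}$. Hence
\[
\e^U(\e^w-1-w)\le\tfrac12\e^Uw^2\le\tfrac12\ep^2h^2\e^U\varphi_\sigma^2+C\ep^3r^{-8},
\]
and \eqref{sup} holds at these points too.

Because $h<0$, we have $w<0$ near $r=\rho_0$. Also
\begin{equation}\label{wlow}
w\ge\delta\ep^2r^{-6}-C\ep r^{-3},
\end{equation}
so $w>0$ near $z=0$. Therefore
\[
u=U+w\ \text{ for }r\ge\rho_0,\qquad u=U+\min\{w,0\}\ \text{ for }r\le\rho_0
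\]
is an $H^1$ supersolution.

It remains to check that $u\ge-\sigma$. At a boundary point $z=gz_0$, $z_0\in\partial\omega_\sigma$, the terms containing $z_0\cdot\nabla U$ cancel, and
\[
u=-\sigma+\delta\ep^2|z_0|^{-6}+O(\ep^3)>-\sigma.
\]
Near this boundary $u$ decreases along rays, since $\nabla_zw=O(\ep)$. Near $z=0$, \eqref{wlow} gives $w\ge-C^2/(4\delta)$, while $U\to\infty$. In the remaining region $U\ge c>0$ and $w=O(\ep)$. $\square$

\medskip
\noindent{\bf Proof of (b).} Let $v$ be the minimal solution with $\lm=\e^{-\sigma}$. On $\omega_\sigma\times B_R$ define
\[
\tilde u(z,X)=v\big(g(X)z,X/\sqrt\ep\big)-\sigma,\qquad w=\tilde u-U,\qquad Q=\e^U(\e^w-1-w).
\]
Then $w=0$ on $\partial\omega_\sigma$, and
\begin{equation}\label{weq}
Lw=Q+(g^2-1)\e^{\tilde u}+\ep\Delta_Xw+\ep^3\mathcal E\tilde u.
\end{equation}
Here $\mathcal E$ is a second order operator in $\partial_X$ and $z\cdot\nabla_z$, without zeroth order term, whose coefficients are uniformly smooth functions of $X$.

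Let $\zeta(X)\ge0$ be a cutoff in $B_R$. Stability and the equation give
\[
\int\lm\e^v(v^2-v)\zeta^6\le9\ep\int v^2\zeta^4|\nabla_X\zeta|^2.
\]
By Young's inequality, $\e^{\tilde u}$ is bounded in $L^1$ locally in $X$. So $\tilde u$ and $w$ are bounded in every $L^s$, $s<\infty$, locally in $X$.

Let $\eta=\zeta^4$. Let $\psi(z)$ vanish on $\partial\omega_\sigma$ and satisfy $|\nabla^j\psi|\le Cr^{-8-j}$ for $j\le2$. Multiply \eqref{weq} by $\psi\eta$ and integrate by parts. There is no contribution from $z=0$, because $w=O(|\ln r|)$ and $\nabla w=O(1/r)$ for each $\sigma$. We obtain
\begin{equation}\label{id}
\int\eta wL\psi=\int\eta\psi\big[Q+(g^2-1)\e^{\tilde u}\big]+\ep\int\psi w\Delta\eta+O(\ep^3).
\end{equation}
Now $Q\ge c\,\e^U\min\{w^2,|w|\}$, $|\Delta\eta|\le C\zeta^2$ and $\e^{\tilde u}=Q+\e^U(1+w)$. Moreover $\psi\e^U=O(r^{-10})$ lies in $L^{1.1}$. For $\psi\ge0$, Young's inequality therefore gives
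\begin{equation}\label{abs}
\int\psi\Big\{\ep|w|(\eta+|\Delta\eta|)+\eta|g^2-1|\e^{\tilde u}\Big\}\le\frac12\int\psi\eta Q+C\ep^2.
\end{equation}
We now make three choices of $\psi$.

\emph{First}, take $\psi=\varphi_\sigma$. Then \eqref{id} and \eqref{abs} give $\int\eta\varphi_\sigma Q\le C\ep^2$. Hence $W_\sigma=\ep^{-1}w\,1_{\{|w|\le\sqrt\ep\}}$ is bounded in $L^2$ with weight $\eta\varphi_\sigma\e^U$. The remainder $\ep^{-1}w-W_\sigma$ tends to zero in $L^1$ with that weight. Let $W$ be a weak limit of a subsequence. Since $Q\ge(\frac12-o(1))\ep^2\e^UW_\sigma^2$, dividing \eqref{id} by $\ep^2$ yields
\begin{equation}\label{lim}
-\int(\eta+\Delta\eta)\varphi W\ge\frac12\int\eta\varphi\e^UW^2+\kappa\int_{B_R}\eta P.
\end{equation}

\emph{Second}, let $f\in C_c^\infty(\omega\setminus\{0\})$ be orthogonal to $\varphi$. Correct it by a small multiple of a fixed bump function to get $f_\sigma\to f$ orthogonal to $\varphi_\sigma$, and take $\psi=Gf_\sigma$. By the maximum principle near the origin and Hopf's lemma at the boundary, $|\psi|\le C\varphi_\sigma$. So \eqref{id} and \eqref{abs} give $\int\eta wf_\sigma=O(\ep^2)$, and thus $\int\eta Wf=0$. It follows that $W=h(X)\varphi(z)$ with $h\in L^2_{\rm loc}$. Then \eqref{lim} is the first inequality of \eqref{h} tested with $\zeta^4$. Such test functions suffice, as they include mollifiers.

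\emph{Third}, let $\psi_0>0$ solve $L\psi_0=0$ in $B_{\rho_0}\setminus\{0\}$ and vanish on $\partial B_{\rho_0}$. It is obtained as a normalized limit of solutions on annuli. Since $\e^U\ge16r^{-2}$, its spherical mean, written as $r^{-8}k(r)$, satisfies $(r^{-5}k')'\le0$. So $k$ is bounded near $0$, and $\psi_0\le Cr^{-8}$ by Harnack's inequality. Let $\psi$ be $\psi_0$ times a cutoff in $B_{\rho_0}$ equal to one near the origin. Then $f=L\psi$ is supported in an annulus, and Green's formula applied to $\psi_0-\psi$ gives
\[
\langle f,\varphi\rangle=-\int_{\partial B_{\rho_0}}\varphi\,|\nabla\psi_0|<0.
\]
By \eqref{id} and \eqref{abs}, $\int\eta wf\ge-C\ep^2$. Dividing by $\ep$ gives $\langle f,\varphi\rangle\int\eta h\ge0$. Hence $h\le0$. $\square$

\subsection{Failure of the Brunn--Minkowski inequality}

Take the data of Lemma \ref{l3} and set
\[
D_\pm=D_\sigma(V_\pm,R),\qquad D_0=D_\sigma(V_0-\tau,R+1).
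\]
By Proposition \ref{pr}, for small $\sigma$ we have $\lm^*(D_\pm)\le\e^{-\sigma}\le\lm^*(D_0)$. By Lemma \ref{l3}(a) and the convexity of $\omega_\sigma$, the closure of $(D_++D_-)/2$ lies in $D_0$. Scaling then gives
\begin{equation}\label{fail}
\max\{\lm^*(D_+),\lm^*(D_-)\}<\lm^*\Big(\frac{D_++D_-}2\Big)
\end{equation}
in $\R^{19}$.

By \eqref{prod}, this persists in $\R^m$, $m>19$, after taking products with long intervals. By continuity it persists when $D_\pm$ are replaced by nearby smooth, uniformly convex, symmetric domains. Finally, shrink the domain with the smaller $\lm^*$ until the two values agree. This can only increase the right side of \eqref{fail}. Part (i) of Theorem \ref{th} is proved.

\subsection{Long domains and the blow-up rate}

By scaling we may take $\lm=1$. Let $m=n-1$, and dilate the domains of part (i) so that
\[
\lm^*(D_\pm)<1<\lm^*\big((D_++D_-)/2\big).
\]
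Approximate the convex hull of $D_-\times\{-1\}$ and $D_+\times\{1\}$ by a set $\{F<0\}$, where $F$ is smooth, even in each $x_i$, and $D^2F\ge cI$. If the approximation is close enough, there are $d_0>0$, convex domains $D_0,D_\pm'$ and intervals $I_-\subset(-1,-\frac12)$, $I_+\subset(\frac12,1)$ with
\begin{equation}\label{geo}
\begin{gathered}
\{F<0,\ |y|<d_0\}\subset D_0\times\R,\qquad\lm^*(D_0)>1,\\
D'_\pm\times I_\pm\subset\{F<0\},\qquad\lm^*(D'_\pm)<1.
\end{gathered}
\end{equation}
Let $\Theta$ be smooth and convex, zero on $(-\infty,-\frac12]$ and positive elsewhere. For $s\in[0,1]$ and $\ell\ge1$ put
\[
F_s=F+A_0(1-2s)_+\Theta(y)+A_0(2s-1)_+\Theta(-y),\qquad\Omega_s=\{(x,y):F_s(x,y/\ell)<0\}.
\]
Fix $A_0$ so large that $\overline\Omega_0\subset\{y<0\}$ and $\overline\Omega_1\subset\{y>0\}$. Each $\Omega_s$ is smooth and uniformly convex.

Let $u=u_s$ solve \eqref{P} on $\Omega_s$, with existence time $T=T_s$. Each $\Omega_s$ contains $D'_-\times\ell I_-$ or $D'_+\times\ell I_+$. By \eqref{prod}, for large $\ell$ it contains a translate of one of two fixed smooth domains with $\lm^*<1$. Comparison and \cite{BCMR} give $1\le T\le\overline T$. Here and in the next lemma, all constants are independent of $s$ and of large $\ell$.

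\begin{lemma}\label{l4}
There is $M$ such that $\e^u\le M/(T-t)$ for $0\le t<T$. Moreover $u$ stays bounded near $\partial\Omega_s$.
\end{lemma}

\pf We follow the method of \cite{FM}, keeping track of $\ell$. The solution increases with $t$, and $u\le-\ln(1-t)$ for $t<1$. The function $-ctF_s(x,y/\ell)$ is a subsolution for $t\le1$. Hence
\begin{equation}\label{hopf}
u\ge-c\min\{t,1\}F_s(x,y/\ell).
\end{equation}

Let $b_\pm$ be the extreme values of $y$ on $\{F_s\le0\}$. By compactness in $s$, there is $d_1>0$ such that $\partial_yF_s\ge c$ on $\{F_s\le0,\ y\ge b_+-4d_1\}$, and likewise at the other end. Consider the cap $\Omega_s\cap\{\xi>0\}$ and the function $v$ in either of the cases
\[
\xi=x_i,\quad v=-u_{x_i};\qquad\qquad\xi=y/\ell-(b_+-2d_1),\quad v=-\ell u_y.
\]
The reflection of the cap in $\{\xi=0\}$ lies in $\Omega_s$, so $v\ge0$ in the cap. By \eqref{hopf}, $v\ge c\min\{t,1\}\xi$ on its curved boundary.

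Choose a coordinate $x_j$ on which $\xi$ does not depend, and $R_0$ with $|x_j|<R_0$ on $\Omega_s$. Let $k(x_j,t)$ solve the heat equation on $(-R_0,R_0)$ with boundary values $t$ and zero initial values. Then $k\le t$, and $\xi k$ solves the heat equation. Comparison gives $v\ge c\xi k$ for $t\le\frac12$. So $v\ge c\xi$ at $t=\frac12$.

For $t\ge\frac12$ put $J=v-\delta\xi\e^{u/2}$. If $\delta\le\frac12$ is small, then $J\ge0$ on the parabolic boundary of the cap, and
\[
(\partial_t-\Delta-\e^u)J\ge\tfrac12\delta\xi\e^{3u/2}-\delta\e^{u/2}v\ge-\delta\e^{u/2}J.
\]
Thus $J\ge0$. Integrating in $\xi$ gives $\e^{-u/2}\ge\delta\xi^2/4$. The opposite caps are treated in the same way.

For any $d_2>0$ we therefore have $u<K$, for some $K>\ln2$, outside the set
\[
\{|x_i|\le d_2\text{ for all }i,\quad b_-+d_1\le y/\ell\le b_+-d_1\}.
\]
For small $d_2$ this set lies at a distance at least $c$ from $\partial\Omega_s$. On it $u_t\ge c$ for $t<T$, since $u_t$ dominates the Dirichlet heat flow of the constant $1$ and $T\le\overline T$.

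Hence, for small $\delta'$, the function $u_t-\delta'\e^u$ is nonnegative where $u=K$. Also
\[
(\partial_t-\Delta-\e^u)(u_t-\delta'\e^u)=\delta'\e^u|\nabla u|^2\ge0.
\]
So $u_t\ge\delta'\e^u$ on $\{u>K\}$. Integrating in time proves the lemma with $M=\max\{1/\delta',\overline T\e^K\}$. $\square$

\subsection{Two-point blow-up}

The next lemma is a nondegeneracy argument of the type introduced in \cite{GK}. Its use of Gaussian smoothing is in the spirit of \cite{ST}.

\begin{lemma}\label{l5}
If $\ell$ is large, there is $K_0$ such that $u_s\le K_0$ on $\{|y|\le1\}$ for all $s\in[0,1]$ and $t<T_s$.
\end{lemma}

\pf Extend $Z=\e^u$ by $1$ outside $\Omega_s$. Then $Z_t-\Delta Z\le Z^2\le MZ/(T-t)$ weakly in $\R^n$. With $t'=T-3(T-t)\ge0$, it follows that
\begin{equation}\label{dom}
Z(t)\le3^M\e^{(t-t')\Delta}Z(t').
\end{equation}
Fix a point $\mathbf a$ with $|y|\le1$. Let $\gamma_t$ be the heat kernel measure centered at $\mathbf a$ at time $T-t$, and put $N(t)=\|Z(t)\|_{L^2(\gamma_t)}$. Then $(N^2)'\le2\int Z^3\,d\gamma_t$, so $N'\le\|Z\|_{L^4(\gamma_t)}^2$.

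Nelson's hypercontractive inequality \cite{Ne}, with squared correlation $(T-t)/(T-t')=1/3$, states that $\e^{(t-t')\Delta}$ is a contraction from $L^2(\gamma_{t'})$ to $L^4(\gamma_t)$. From \eqref{dom} we obtain
\begin{equation}\label{N}
N'(t)\le9^MN(t')^2,\qquad Z(\mathbf a,t)\le3^M(3/2)^{n/2}N(t').
\end{equation}

Let $v_0$ be the minimal solution on $D_0$ with $\lm=1$, which exists by \eqref{geo}. Set
\[
K_1=2\e^{1+\sup v_0},\qquad\tau_0=\frac1{8\cdot9^MK_1},\qquad K_2=\ln(M/\tau_0).
\]
For $t\le T-\tau_0$, Lemma \ref{l4} gives $u\le K_2$. Comparison in $\Omega_s\cap\{|y|<d_0\ell\}$ then yields
\[
u-v_0\le2K_2\exp\big((\e^{K_2}+1)t-d_0\ell\big)\cosh y.
\]
For large $\ell$ we thus have $Z\le K_1/2$ on $\{|y|\le d_0\ell/2\}$ and $Z\le\e^{K_2}$ elsewhere. Increasing $\ell$ further, we get $N\le K_1$ on $[0,T-\tau_0]$.

As long as $N\le2K_1$, the first inequality in \eqref{N} gives $N\le K_1+4\cdot9^MK_1^2\tau_0<2K_1$. So $N\le2K_1$ on $[0,T)$. The second inequality in \eqref{N} finishes the proof. $\square$

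\medskip
Now fix $\ell$. Let $S_\pm$ be the set of $s\in[0,1]$ for which $u_s$ is bounded on $(\Omega_s\cap\{\pm y>0\})\times[0,T_s)$. These sets are disjoint, since every $u_s$ blows up. Also $0\in S_+$ and $1\in S_-$.

We claim that $S_+$ is open. Let $s_0\in S_+$, and let $K'\ge K_0$ exceed the bound for $u_{s_0}$ on $\{y>0\}$ by at least one. Take $t_0=T_{s_0}-\theta$ with $\theta>0$ small. Comparison with the ordinary differential equation gives $\max u_{s_0}(t_0)\ge-\ln\theta$. By continuous dependence on the domain, for $s$ near $s_0$ we have $T_s>t_0$ and
\[
\max u_s(t_0)\ge-\ln\theta-1,\qquad u_s(t_0)\le K'\ \text{ on }\{y>0\}.
\]
Lemma \ref{l4} gives $T_s-t_0\le\e M\theta$, which is less than $\frac12\e^{-K'}$ if $\theta$ is small. By Lemma \ref{l5}, $u_s\le K'$ on $\{y=0\}$ up to time $T_s$. Hence, on $\{y>0\}$,
\[
u_s\le-\ln\big(\e^{-K'}-(t-t_0)\big)\le K'+\ln2\qquad\text{for }t_0\le t<T_s.
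\]
So $s\in S_+$. In the same way $S_-$ is open.

Since $[0,1]$ is connected, some $s$ belongs to neither set. For this $s$, Lemma \ref{l5} shows that $u_s$ is bounded on $\{|y|\le1\}$, while it is unbounded on both sides of this slab. By Lemma \ref{l4} the blow-up points lie in $\Omega_s$ and the rate in (iii) holds. This proves parts (ii) and (iii) of Theorem \ref{th}.

\section{Concluding remarks}
The dimension $20=12+7+1$ reflects the three stages of the construction. Twelve dimensions carry the critical ellipsoid and make $\int\e^U\varphi^3$ finite. Seven make the gain $\rho^8$ in Lemma \ref{l3} larger than the loss $\rho^9$. The last one joins the two cross-sections. We do not claim that this count is optimal, and the proof says nothing about \eqref{P} in dimensions $2\le n\le19$.

The cap estimate in Lemma \ref{l4} places all blow-up points on the $y$-axis. We have shown that there are at least two, but have not determined their exact number.

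It would be of interest to decide whether single-point blow-up holds for \eqref{P} in every convex domain of $\R^2$ and $\R^3$.

\end{document}
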